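\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=25mm, bottom=3cm, left=25mm, right=25mm]{geometry}

\def\tp{{\rm tp}}
\def\dcl{{\rm dcl}}
\def\Sem{{\rm Sem}}
\def\first{{\rm first}}
\def\last{{\rm last}}
\def\eps{{\mathcal E}}
\def\Mon{{\mathfrak C}}
\def\wle{\trianglelefteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theo}{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\title{Incomparability classes and minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the connected components of the incomparability graph of a definable partial order. We prove that they have uniformly bounded diameter in every countable theory with fewer than continuum many countable models. It follows that if such a theory admits a $\bigvee$-definable linear quasi-order with infinitely many classes, then it interprets a dense linear order and has no minimal model. Pillay conjectured that a theory with a minimal model has infinitely many countable models. We deduce this for all unstable NIP theories, where the number of models is $2^{\aleph_0}$, and for all strongly dependent theories. We also prove that every strongly dependent Ehrenfeucht theory interprets a dense linear order.
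\end{abstract}

A model is {\em minimal} if it has no proper elementary submodel. Pillay conjectured in \cite{P78} that a complete countable theory with a minimal model has infinitely many countable models; this is Conjecture 2 in the survey \cite{PT25}. Equivalently, the prime model of an {\em Ehrenfeucht theory}, one with finitely many but more than one countable model, is never minimal. The conjecture is known for elementary diagrams (see \cite{T10,PT25}), and it holds for classes which contain no Ehrenfeucht theory, such as the superstable theories \cite{L}. A related problem is whether every Ehrenfeucht theory interprets a dense linear order, as the familiar examples do. For theories with exactly three countable models this was proved by Ikeda, Pillay and Tsuboi \cite{IPT} assuming almost $\aleph_0$-categoricity, and by Tanovi\'c \cite{T07} assuming that $\dcl(\emptyset)$ is infinite. In this paper we solve both problems for unstable NIP theories and for strongly dependent theories.

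The method comes from the work of Moconja and Tanovi\'c on asymmetric regular types \cite{MT15}. The locus of such a type carries a definable partial order and a $\bigvee$-definable equivalence relation whose classes are convex, closed under incomparability and linearly ordered. If the relation is not relatively definable, then by omitting types one can make the classes that meet a model form any prescribed countable order. If it is, and the locus is convex, then that order is dense. Our theories need not have a regular type, so we start from the partial order alone.

Let $(D,\prec)$ be a definable partial order. Join two points by an edge if they are distinct and incomparable, and let $d(x,y)\in\omega\cup\{\infty\}$ be the distance in this graph. The connected components are linearly ordered, and they are the classes of a definable equivalence relation exactly when the finite values of $d$ are bounded. We prove:

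\begin{theo}\label{T1}
If the incomparability graph of some definable partial order has arbitrarily large finite distances, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{theo}

In \cite{MT15} regularity guarantees that all increasing tuples of representatives of distinct classes have the same type. Our substitute is Proposition \ref{P_pure}: in a small theory there is a segment in which all such tuples satisfy the same formulas after each entry is moved by a finite distance. Earlier results in the direction of Theorem \ref{T1} concern orders derived from a linear order. Tanovi\'c treated discrete orders \cite{T24}, and Moconja and Tanovi\'c, building on the quasi-successors of \cite{ABZ}, treated shifts in weakly quasi-o-minimal theories \cite{MT25}. For us it matters that no linear order is assumed, because the theorem is used to produce one.

\begin{theo}\label{T2}
Suppose that $I(T,\aleph_0)<2^{\aleph_0}$ and that some definable set carries a $\bigvee$-definable linear quasi-order with infinitely many classes. Then $T$ interprets a dense linear order and has no minimal model.
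\end{theo}

Simon \cite{S} found such a quasi-order in every unstable NIP theory. This gives the main result. In its first part $T$ itself may have the independence property.

\begin{theo}\label{T3}
\begin{enumerate}[(i)]
\item Suppose that $T$ interprets an unstable NIP structure. If $T$ has a minimal model, then $I(T,\aleph_0)=2^{\aleph_0}$. If $I(T,\aleph_0)<2^{\aleph_0}$, then $T$ interprets a dense linear order.
\item Suppose that $T$ is strongly dependent. If $T$ has a minimal model, then $T$ has infinitely many countable models. If $T$ is an Ehrenfeucht theory, then $T$ interprets a dense linear order.
\end{enumerate}
\end{theo}

Part (ii) covers all dp-minimal theories and, more generally, all theories of finite dp-rank. We do not settle either problem for arbitrary theories. Among NIP theories, our arguments leave out only the stable ones with a type of infinite weight.

In Section \ref{S_classes} we describe the classes and show that in a small theory no formula selects points strictly between any two classes of a segment. Section \ref{S_segments} is technical and is devoted to Proposition \ref{P_pure}. In Section \ref{S_realize} we realize arbitrary countable orders as orders of classes and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S_dense}.

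\bigskip
$T$ is a complete countable theory with infinite models, $I(T,\aleph_0)$ is the number of its countable models, and we work in a monster model $\Mon$ of $T^{eq}$. Definitions, formulas and interpretations may use parameters. A relation is {\em $\bigvee$-definable} if it is the union of a small family of definable relations. Dense orders are assumed to be infinite. $T$ is {\em small} if there are only countably many types over each finite set; otherwise $I(T,\aleph_0)=2^{\aleph_0}$. We use two consequences of smallness, for a finite set $B$. Every nonempty closed set of types over $B$ has an isolated point, and no family of $B$-definable sets is densely ordered by strict inclusion.

\section{Incomparability classes}\label{S_classes}

Let $(D,\prec)$ be a definable strict partial order. Each relation $d(x,y)\leq n$ is definable. The {\em class} of $x$ is $\eps(x)=\{y\in D\mid d(x,y)<\infty\}$. We write $x\ll y$ if $x\prec y$ and $d(x,y)=\infty$, and we write $x\wle y$ if $y\not\prec x$. The relation $\wle$ need not be transitive. The first lemma records familiar properties of incomparability graphs.

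\begin{lem}\label{L_metric}
\begin{enumerate}[(i)]
\item If $x\wle y\wle z$, then $d(x,y)+d(y,z)\leq d(x,z)+2$.
\item If $x\prec y$, $d(x,x')\leq r$, $d(y,y')\leq s$ and $d(x,y)\geq r+s+2$, then $x'\prec y'$.
\item The classes are convex and linearly ordered by $\ll$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that there is a shortest path $x=v_0,\ldots,v_n=z$. If $d(v_i,y)\geq 2$ for all $i$, then $v_0\prec y\prec v_n$, so $v_i\prec y\prec v_{i+1}$ for some $i$. This is impossible, as $v_i$ and $v_{i+1}$ are incomparable. Hence $d(v_i,y)\leq 1$ for some $i$, and the inequality follows.

(ii) Suppose that $x\prec y$, $d(x,x')=1$ and $d(x',y)\geq 2$. Then $x'$ is comparable with $y$, and $y\prec x'$ would give $x\prec x'$. So $x'\prec y$. Repeat this and its dual along the two paths.

(iii) follows from (i) and (ii).
\end{proof}

\begin{exm}
Let $(D,<)$ be a linear order and let $f:D\to D$ be increasing, with $x<f(x)$ for all $x$. Put $x\prec y$ if $f(x)<y$. Then $d(x,f^n(x))=n$, so Theorem \ref{T1} applies. This is the situation of Question 1 in \cite{MT25}. The example also shows that $\prec$-minimal elements are too much to ask for in a bounded part of a class, since $<$ may be dense.
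\end{exm}

\begin{defn}
For $X\subseteq D$ let
\begin{align*}
\first(X)&=\{x\in X\mid d(x,y)\leq 2\mbox{ for all }y\in X\mbox{ with }y\prec x\},\\
\last(X)&=\{x\in X\mid d(x,y)\leq 2\mbox{ for all }y\in X\mbox{ with }x\prec y\}.
\end{align*}
\end{defn}

Both sets have diameter at most $2$. They are definable over any set over which $X$ and $(D,\prec)$ are definable.

\begin{assu}
Until the end of Section \ref{S_realize}, $T$ is small and $d$ takes arbitrarily large finite values.
\end{assu}

Part (i) of the next lemma replaces the least element principle used for discrete orders in \cite{T24}.

\begin{lem}\label{L_interval}
There are $u\ll v$ such that $D_0=\{x\in D\mid u\wle x\wle v\}$ has the following properties.
\begin{enumerate}[(i)]
\item If $X\subseteq D_0$ is definable and nonempty, then $\first(X)$ and $\last(X)$ are nonempty.
\item If $x,y\in D_0$, $x\prec y$ and $d(x,y)\geq n\geq 2$, then there are $z\succ x$ and $z'\prec y$ with $d(x,z)=d(z',y)=n$.
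\end{enumerate}
\end{lem}
\begin{proof}
Choose $u_m\prec v_m$ with $m\leq d(u_m,v_m)<\infty$. Let $(u,v)$ realize an accumulation point of their types over the parameters of $(D,\prec)$. Each of (i) and (ii) is a scheme of first-order conditions on $(u,v)$. So it suffices to check them when $d(u,v)$ is finite, in which case $D_0\subseteq\eps(u)$.

(i) Choose $x\in X$ with $d(u,x)$ least. If $y\in X$ and $y\prec x$, then $d(u,y)+d(y,x)\leq d(u,x)+2$ by Lemma \ref{L_metric}(i), so $d(y,x)\leq 2$. Thus $x\in\first(X)$. The argument for $\last(X)$ is dual.

(ii) Let $z$ be at distance $n$ from $x$ on a shortest path from $x$ to $y$. It is comparable with $x$. If $z\prec x$, then Lemma \ref{L_metric}(i) gives $n+d(x,y)\leq d(x,y)-n+2$, contrary to $n\geq 2$. The point $z'$ is found dually.
\end{proof}

Fix $u,v$ and $D_0$, and a finite set $A$ containing $u,v$ and the parameters of $(D,\prec)$.

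\begin{defn}
A {\em segment} is a set $\langle x,y\rangle=\{z\in D\mid x\ll z\ll y\}$, where $x,y\in D_0$ and $x\ll y$.
\end{defn}

\begin{rmk}\label{R_segments}
A segment is a convex union of classes, is contained in $D_0$, and is type-definable. By Lemma \ref{L_interval}(ii) and compactness it is nonempty. Hence its classes are densely ordered without end points. By compactness again, the intersection of a descending sequence of segments contains a segment.
\end{rmk}

\begin{lem}\label{L_last}
Let $x\in D_0$. Suppose that the definable set $Z\subseteq D_0$ contains points above $x$ at arbitrarily large finite distances from $x$. Then $\last(Z)$ is nonempty, and $x\ll z$ for all $z\in\last(Z)$.
\end{lem}
\begin{proof}
The set is nonempty by Lemma \ref{L_interval}(i). Suppose that $z\ll x$ or $z\in\eps(x)$. By Lemma \ref{L_metric}, every $z'\succ x$ at a sufficiently large finite distance from $x$ satisfies $z\prec z'$ and $d(z,z')>2$. So $z\notin\last(Z)$.
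\end{proof}

A formula $\mu(x,z,y)$ {\em selects midpoints} in a segment $K$ if, for all $x\ll y$ in $K$, the set $\mu(x,\Mon,y)$ is a nonempty subset of $\langle x,y\rangle$.

\begin{lem}\label{L_midpoint}
No formula selects midpoints in a segment.
\end{lem}
\begin{proof}
Suppose that $\mu$ does so in $K$. Let $B\supseteq A$ be a finite set containing the parameters of $\mu$ and two points $a\ll b$ of $K$. Call a class {\em marked} if it contains a nonempty $B$-definable set. Then $\eps(a)$ and $\eps(b)$ are marked.

Let $X\ll Y$ be nonempty $B$-definable sets, each inside one class of $K$. The set
$$Z=\{z\mid(\exists x\in X)(\exists y\in Y)\,\mu(x,z,y)\}$$
is nonempty and lies strictly between the two classes. So $\first(Z)$ marks a class between them. Thus the marked classes in $K$ are densely ordered. For each of them choose a marking set $X$ and form $\{z\mid(\exists x\in X)\,z\prec x\}$. These $B$-definable sets are densely ordered by strict inclusion, contrary to smallness.
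\end{proof}

\section{Homogeneous segments}\label{S_segments}

A tuple $\bar x=(x_0,\ldots,x_k)$ is a {\em chain} if $x_0\ll\cdots\ll x_k$. It is {\em $n$-spaced} if $x_i\prec x_{i+1}$ and $d(x_i,x_{i+1})\geq n$ for all $i<k$. Two tuples of the same length are {\em $n$-close} if corresponding entries are at distance at most $n$. They are {\em close} if they are $n$-close for some $n$.

\begin{defn}
Let $K$ be a segment and let $\varphi(\bar x)$ be a formula whose variables range over $D$.
\begin{enumerate}[(i)]
\item $\varphi$ is {\em absent} from $K$ if no chain in $K$ satisfies it.
\item $\varphi$ is {\em recurrent} in $K$ if it is absent from no subsegment of $K$.
\item $\varphi$ is {\em dense} in $K$ if every chain in $K$ is close to a solution of $\varphi$.
\end{enumerate}
\end{defn}

All three properties pass to subsegments.

\begin{lem}\label{L_compact}
\begin{enumerate}[(i)]
\item If $\varphi$ is absent from $K$, then for some $n$ no $n$-spaced tuple from $K$ satisfies $\varphi$.
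\item If $\varphi$ is dense in $K$, then for some $n$ every $n$-spaced tuple from $K$ is $n$-close to a solution of $\varphi$.
\item If $\varphi$ is recurrent in $K$, then for every $n$ each class in $K$ contains an $n$-spaced solution of $\varphi$. In particular, a recurrent formula in one variable is dense.
\end{enumerate}
\end{lem}
\begin{proof}
(i) and (ii) follow by compactness. For (iii), fix $a\in K$ and $n$. Whenever $y\in K$ and $a\ll y$, there is an $n$-spaced solution with $a\prec x_0$ and $x_k\prec y$. By compactness, for some $m\geq 2$ this holds for all $y\in K$ with $a\prec y$ and $d(a,y)\geq m$. Use Lemma \ref{L_interval}(ii) to take $y\succ a$ at distance $m$. The corresponding solution lies in $\eps(a)$, by convexity.
\end{proof}

We first deal with sets defined over one point of a segment.

\begin{lem}\label{L_onepoint}
Let $B\supseteq A$ be finite. Every segment has a subsegment $K$ for which there are $q\in S(B)$ and $N\in\omega$ such that:
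\begin{enumerate}[(i)]
\item every point of $K$ is within distance $N$ of a realization of $q$;
\item if $x\in K$ realizes $q$ and a $Bx$-definable set $Y$ meets $\{y\in K\mid x\ll y\}$, then every $y\in K$ with $x\ll y$ is within distance $N$ of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Go through the formulas over $B$ one at a time, passing to a subsegment from which the formula is absent whenever there is one. By Remark \ref{R_segments} we obtain a subsegment $K$ in which every formula over $B$ is absent or recurrent.

The types over $B$ of points of $K$ form a closed set. Let $q$ be an isolated point of this set, isolated in it by $\theta(x)$. Then $\theta$ is recurrent, so every point of $K$ is within a fixed distance $N_0$ of a solution of $\theta$. Such a solution lies in $K$ and realizes $q$. This gives (i).

Next consider the types over $B$ of chains $(x,y)$ in $K$ with $x\models q$. Let $q_1$ be an isolated point of this closed set, isolated in it by $\theta_1(x,y)$. We may assume that $\theta_1$ implies $\theta(x)$, $x\prec y$ and $y\in D_0$. Put $P(x)=\theta_1(x,\Mon)$. The formula $\theta_1$ is recurrent, so by Lemma \ref{L_compact}(iii) it has solutions in $K$ of arbitrarily large finite diameter. Since $q$ is complete, we get:
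\begin{equation}\label{E_unbounded}
\mbox{if $x\models q$, then $P(x)$ has points at arbitrarily large finite distances from $x$.}
\end{equation}

We {\em claim} that for some $r$ the type $q_1$ contains the formula
\begin{equation}\label{E_step}
(\exists y'\in P(x))\,\bigl(y\prec y'\wedge 3\leq d(y,y')\leq r\bigr).
\end{equation}
Suppose not. For $x\ll y$ in $K$ with $x\models q$, put
$$Z(x,y)=\{z\in P(x)\mid(\exists z'\in P(x))\,(z\prec z'\prec y\wedge d(z,z')\geq 3)\}.$$
By (\ref{E_unbounded}) and Lemma \ref{L_metric}(ii), this set contains $P(x)\cap\eps(x)$. Let $z\in\last(Z(x,y))$, with witness $z'$. Then $x\ll z$ by Lemma \ref{L_last}, and $z\in K$, so $(x,z)\models q_1$. As the claim fails, $z\ll z'$, and therefore $z\ll y$. Hence the formula
$$\exists x'\,\bigl(\theta(x')\wedge d(x,x')\leq N_0\wedge z\in\last(Z(x',y))\bigr)$$
selects midpoints in $K$. This contradicts Lemma \ref{L_midpoint} and proves the claim.

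Now let $x\ll y$ in $K$, with $x\models q$. Take $y_0\in\last(\{z\in P(x)\mid z\prec y\})$. By (\ref{E_unbounded}) and Lemma \ref{L_last} we have $x\ll y_0$, so $(x,y_0)\models q_1$. Let $y_1$ witness (\ref{E_step}) for $y_0$. The choice of $y_0$ excludes $y_1\prec y$. Thus $y_0\wle y\wle y_1$, and $d(y_0,y)\leq r+2$ by Lemma \ref{L_metric}(i). So every $y\in K$ with $x\ll y$ is within distance $r+2$ of a point $y_0$ with $(x,y_0)\models q_1$.

Let $Y$ be as in (ii). One of the points $y_0$ with $(x,y_0)\models q_1$ is within distance $r+2$ of $Y$. Since they all have the same type over $Bx$, all of them are. So $N=\max\{N_0,2r+4\}$ works.
\end{proof}

The next lemma allows us to eliminate the last variable of a formula.

\begin{lem}\label{L_reduce}
Let $B,K,q,N$ be as in Lemma \ref{L_onepoint}. Let $w\in K$, and let $K'$ be a subsegment of $K$ with $K'\ll w$. Let $\chi(\bar x,y)$ be a formula over $B$, where $\bar x=(x_0,\ldots,x_{k-1})$ and $k\geq 1$, and put
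$$\chi^w(\bar x):=\exists y\,(\chi(\bar x,y)\wedge d(y,w)\leq N).$$
If $\chi^w$ is absent from $K'$, then $\chi$ is absent from some subsegment of $K'$.
\end{lem}
\begin{proof}
Suppose that $\chi$ is recurrent in $K'$. Choose $m$ such that no $m$-spaced tuple from $K'$ satisfies $\chi^w$. Let $\chi_1(\bar x,y)$ say that $\chi(\bar x,y)$ holds, that $\bar x$ is $m$-spaced, and that $x_{k-1}\prec y$. Then $\chi_1$ is over $B$ and is recurrent in $K'$. We establish two facts.

\smallskip
(a) {\em If $\chi_1(\bar x,y)$ holds, $y\prec w$, and $\bar x$ lies in a single class of $K'$, then $y$ lies in that class.}

Otherwise $x_{k-1}\ll y$ and $y\in K$. Choose $x\models q$ in the class of $\bar x$, and $r$ such that all entries of $\bar x$ are within distance $r$ of $x$. Let $Y$ be the set of all $y'$ such that $\chi_1(\bar x',y')$ holds for some $\bar x'$ whose entries are within distance $r$ of $x$. This set is $Bx$-definable and contains $y$. By Lemma \ref{L_onepoint}(ii) it has a point within distance $N$ of $w$. The corresponding $\bar x'$ is an $m$-spaced solution of $\chi^w$ in $K'$, a contradiction.

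\smallskip
(b) {\em For all $z\in K'$ and all $n$, the class $\eps(z)$ contains a solution $(\bar x,y)$ of $\chi_1$ with $x_{k-1}\prec z\prec y$ and $d(z,y)\geq n$.}

By Lemma \ref{L_compact}(iii), some class of $K'$ contains a solution of $\chi_1$ with $d(x_{k-1},y)\geq n+4N+4$. Some realization of $q$ is within distance $N$ of $x_{k-1}$. Since $q$ is complete, every realization of $q$ is within distance $N$ of the entry $x_{k-1}$ of such a solution lying in its own class. Choose $z'\prec z$ with $d(z',z)=2N+2$, and apply this to a realization of $q$ within distance $N$ of $z'$. We get a solution in $\eps(z)$ with $d(x_{k-1},z')\leq 2N$, so that $d(x_{k-1},z)\leq 4N+2$. Lemma \ref{L_metric}(ii) gives first $x_{k-1}\prec z$ and then $z\prec y$. The triangle inequality gives $d(z,y)\geq n$.

\smallskip
For $x\ll y$ in $K'$, let $Z(x,y)$ be the set of all $z$ such that $x\prec z\prec y$ and
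$$\forall\bar x\,\forall y'\,\bigl(\chi_1(\bar x,y')\wedge x\prec x_0\wedge x_{k-1}\prec z\wedge y'\prec w\ \Rightarrow\ y'\prec y\bigr).$$
If $z\in\eps(x)$, then any $\bar x$ satisfying the premise lies in $\eps(x)$. So, by (a), $Z(x,y)$ contains all points of $\eps(x)$ above $x$. Let $z\in\last(Z(x,y))$. By Lemma \ref{L_last}, $x\ll z$.

Suppose that $z\in\eps(y)$. Apply (b) with $n=d(z,y)+3$ to get a solution $(\bar x,y')$ in $\eps(z)$. It satisfies the premise above, so $z\prec y'\prec y$. Then $d(z,y')\leq d(z,y)+2$ by Lemma \ref{L_metric}(i), contrary to the choice of $n$. Hence $z\ll y$. We have shown that the formula $z\in\last(Z(x,y))$ selects midpoints in $K'$, which contradicts Lemma \ref{L_midpoint}.
\end{proof}

\begin{prop}\label{P_pure}
For every formula $\varphi(x_0,\ldots,x_k)$, every segment has a subsegment in which $\varphi$ is absent or dense. Consequently, there is a segment in which every formula over $A$ is absent or dense.
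\end{prop}
\begin{proof}
The second statement follows from the first by Remark \ref{R_segments}. We prove the first by induction on $k$, for formulas with arbitrary parameters. The case $k=0$ is Lemma \ref{L_compact}(iii).

Let $k\geq 1$ and write $\varphi=\varphi(\bar x,y)$. Let $B\supseteq A$ be a finite set containing its parameters. Choose $K,q,N$ by Lemma \ref{L_onepoint} inside the given segment, and choose $w\in K$. By the induction hypothesis there is a subsegment $K'\ll w$ of $K$ in which $\varphi^w$ is absent or dense. If it is absent, Lemma \ref{L_reduce} finishes the proof.

Suppose that it is dense. Choose $r$ such that every chain in $K'$ is $r$-close to a solution of $\varphi^w$. Let $\chi(\bar x,y)$ be the formula over $B$ saying that no solution of $\varphi$ is $(r+2N)$-close to $(\bar x,y)$. If $\bar x$ is a chain in $K'$, then $\varphi$ has a solution $(\bar x',y')$ with $\bar x'$ $r$-close to $\bar x$ and $d(y',w)\leq N$. This solution is $(r+2N)$-close to $(\bar x,y)$ whenever $d(y,w)\leq N$. So $\chi^w$ is absent from $K'$. By Lemma \ref{L_reduce}, $\chi$ is absent from some subsegment, and there $\varphi$ is dense.
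\end{proof}

\section{Realizing orders of classes}\label{S_realize}

Fix a segment $K$ in which every formula over $A$ is absent or dense. The {\em gaps} of a chain $\bar a=(a_0,\ldots,a_k)$ in $K$ are the segments $\langle a_i,a_{i+1}\rangle$ for $i<k$. Chains in $K$ of the same length may have different types, so we have to choose the ones to work with.

\begin{defn}
A chain $\bar a$ in $K$ is {\em tight} if there is $\tau(\bar x)\in\tp(\bar a/A)$ such that every chain in $K$ satisfying $\tau$ realizes $\tp(\bar a/A)$.
\end{defn}

\begin{lem}\label{L_tight}
\begin{enumerate}[(i)]
\item There is a tight chain of length two.
\item Every gap of a tight chain contains a point whose insertion leaves the chain tight.
\item If $\bar a$ is tight, then no class in a gap of $\bar a$ contains a nonempty $A\bar a$-definable set.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take an isolated point in the closed set of types over $A$ of chains of length two in $K$.

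(ii) Let $\tau$ witness that $\bar a$ is tight. Choose $b\in\langle a_i,a_{i+1}\rangle$ such that some formula $\tau'(y,\bar a)$ isolates $\tp(b/A\bar a)$ among the types of points of this gap. Suppose that $\bar a'$, with $b'$ inserted in its $i$-th gap, is a chain in $K$ satisfying $\tau\wedge\tau'$. An automorphism over $A$ takes $\bar a'$ to $\bar a$. It takes $b'$ to a solution of $\tau'(y,\bar a)$ in $\langle a_i,a_{i+1}\rangle$. Hence $\tp(\bar a',b'/A)=\tp(\bar a,b/A)$.

(iii) Suppose that $\psi(y,\bar a)$ defines a nonempty subset of one class in $\langle a_i,a_{i+1}\rangle$, where $\psi(y,\bar x)$ is over $A$. Consider $\tau(\bar x)\wedge\psi(y,\bar x)$, with the variable $y$ placed between $x_i$ and $x_{i+1}$. This formula is not absent from $K$, so it is dense. Take $n\geq 2$ as in Lemma \ref{L_compact}(ii), and take $b\succ a_i$ with $d(a_i,b)=n$. Inserting $b$ into $\bar a$ gives an $n$-spaced tuple, which is therefore $n$-close to a solution $(\bar a',b')$.

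Now $\bar a'$ is a chain in $K$ satisfying $\tau$, so it has the same type over $A$ as $\bar a$. But $\psi(y,\bar a')$ has the solution $b'\in\eps(a_i')$. Hence $\psi(y,\bar a)$ has a solution in $\eps(a_i)$, a contradiction.
\end{proof}

Fix a tight chain $(a_-,a_+)$ and put $A'=A\cup\{a_-,a_+\}$. For a model $M\supseteq A'$, the classes of $\langle a_-,a_+\rangle$ which meet $M$ form a linear order. Its order type is an isomorphism invariant of $M$ over $A'$, because the relations $d(x,y)\leq n$ are definable over $A$. We realize its possible values as is done for non-simple regular types in \cite{MT15}, with Lemma \ref{L_tight} in place of regularity.

\begin{prop}\label{P_realize}
For every countably infinite linear order $\mathbb I$ there is a countable model $M\supseteq A'$ such that the classes of $\langle a_-,a_+\rangle$ meeting $M$ have order type $\mathbb I$.
\end{prop}
\begin{proof}
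Enumerate $\mathbb I$. By Lemma \ref{L_tight}(ii) we can choose points $a_i\in\langle a_-,a_+\rangle$ for $i\in\mathbb I$, one at a time, so that $i<j$ implies $a_i\ll a_j$, and so that at each stage $a_-$, $a_+$ and the points chosen so far form a tight chain. Let $\Sigma(x)$ be the partial type
$$\{a_-\ll x\ll a_+\}\cup\{d(x,a_i)>n\mid i\in\mathbb I,\ n\in\omega\}.$$
It suffices to omit $\Sigma$ in a countable model containing $A'$ and all the $a_i$.

If this cannot be done, then by the Omitting Types Theorem some consistent formula $\psi(x,\bar a)$ implies $\Sigma(x)$. Here $\psi(x,\bar y)$ is over $A$, and we may take $\bar a$ to be the tight chain built by some finite stage. The set $X=\psi(\Mon,\bar a)$ is contained in the union of the gaps of $\bar a$. So $\first(X)$ is a nonempty $A\bar a$-definable set inside one class of a gap. This contradicts Lemma \ref{L_tight}(iii).
\end{proof}

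\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $T$ is small. By Proposition \ref{P_realize}, the expansion of $T$ by constants for $A'$ has $2^{\aleph_0}$ countable models. A countable model of $T$ has only countably many expansions by finitely many constants, so $I(T,\aleph_0)=2^{\aleph_0}$.
\end{proof}

\section{Dense orders and minimal models}\label{S_dense}

In this section we apply Theorem \ref{T1} twice: first to obtain a linear order, and then to obtain density. The following lemma can also be derived from \cite{T24}.

\begin{lem}\label{L_dense}
Suppose that $I(T,\aleph_0)<2^{\aleph_0}$ and that $(L,<)$ is an infinite definable linear order. Then $L$ has a definable convex equivalence relation with finite classes whose quotient is dense.
\end{lem}
\begin{proof}
Put $x\prec y$ if $x<z<y$ for some $z$. Two distinct points are $\prec$-incomparable exactly when they are consecutive in $L$. By Theorem \ref{T1}, the finite intervals of $L$ have bounded size. So the relation `the interval between $x$ and $y$ is finite' is definable and has finite classes. The quotient is infinite. Two consecutive classes would be separated by a finite interval, so the quotient is dense.
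\end{proof}

\begin{prop}\label{P_nonminimal}
If $I(T,\aleph_0)<2^{\aleph_0}$ and $T$ interprets an infinite linear order, then $T$ has no minimal model.
\end{prop}
\begin{proof}
$T$ is small, so it has a prime model $M$, and any minimal model is isomorphic to $M$. By Lemma \ref{L_dense} some formula defines a dense order. This is a first-order property of its parameters, so there is a dense order $L$ definable over a finite set $B_0\subset M$.

We {\em claim} that if $B_0\subseteq B\subset M$ is finite and $X\subseteq L$ is infinite and $B$-definable, then $X$ contains the locus of a non-algebraic isolated type over $B$. Suppose not. Since $M$ is atomic over $B$, every element of $X(M)$ is algebraic over $B$. As $X$ is linearly ordered, $X(M)\subseteq\dcl(B)$. By Lemma \ref{L_dense}, some formula defines a dense quotient of $X$, and its parameters can again be taken in $M$. So $X(M)$ has a dense suborder, whose cuts give $2^{\aleph_0}$ types over $B$. This contradicts smallness.

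Write $M$ as the union of finite sets $B_0\subseteq B_1\subseteq\cdots$. By the claim there are non-algebraic isolated types $p_n\in S(B_n)$, concentrated on $L$, with $p_0\subseteq p_1\subseteq\cdots$. Let $e$ realize their union. Then $e\notin M$ and $M\cup\{e\}$ is a countable atomic set. So there is an elementary map from $M\cup\{e\}$ into $M$. The image of $M$ is an elementary submodel which does not contain the image of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\leq$ be the given quasi-order on the definable set $D$. By compactness there is a definable relation $R$, contained in $\leq$, such that $R(x,y)$ or $R(y,x)$ holds for all $x,y\in D$. Following \cite{PT11,MT15}, we order points by inclusion of fibres:
$$x\prec y\quad\mbox{if and only if}\quad R(D,x)\subsetneq R(D,y).$$
Suppose that $x\leq y$ and $y\not\leq x$. If $R(z,x)$, then $y\not\leq z$, so $R(y,z)$ fails and $R(z,y)$ holds. Moreover $y\in R(D,y)\smallsetminus R(D,x)$. Hence $x\prec y$.

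It follows that $\prec$-incomparable points are $\leq$-equivalent. So each class $\eps(x)$ is contained in a class of the quasi-order, and there are infinitely many classes $\eps(x)$. By Theorem \ref{T1} the finite values of $d$ are bounded. Therefore the classes form an infinite interpretable linear order. Now apply Lemma \ref{L_dense} and Proposition \ref{P_nonminimal}.
\end{proof}

Recall that $b\in\Sem_B(a)$ means that some formula in $\tp(b/Ba)$ implies $\tp(b/B)$. This is a quasi-order on the locus of any type over $B$. Theorem \ref{T2} applies whenever it is linear and not symmetric, with no assumption of regularity or NIP.

\begin{cor}
Suppose that $I(T,\aleph_0)<2^{\aleph_0}$, that $p\in S(B)$, and that semi-isolation over $B$ is a linear quasi-order on $p(\Mon)$ which is not symmetric. Then $T$ interprets a dense linear order and has no minimal model.
\end{cor}
\begin{proof}
On $p(\Mon)$, semi-isolation is the union of the relations $\psi(x,y)$ over $B$ such that $p(x)\cup\{\psi(x,y)\}\vdash p(y)$. By compactness, one such $\psi$ satisfies $\psi(a,b)\vee\psi(b,a)$ for all $a,b\models p$. Fix $a\models p$. The definable set $\psi(a,\Mon)\subseteq p(\Mon)$ contains every realization strictly above $a$. Since $p$ is complete and the quasi-order is not symmetric, these realizations include an infinite strictly increasing sequence. So Theorem \ref{T2} applies to $\psi(a,\Mon)$.
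\end{proof}

For Theorem \ref{T3} we need two published results.

\begin{fact}[Simon \cite{S}]\label{F_Simon}
In an unstable NIP theory there are a finite set $B$, a $B$-definable set $D$, and a linear quasi-order on $D$ which is $\bigvee$-definable over $B$ and has infinitely many classes.
\end{fact}

\begin{fact}[see \cite{OU}]\label{F_weight}
In a stable, strongly dependent theory the type of every finite tuple has finite weight.
\end{fact}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Apply Fact \ref{F_Simon} to the interpreted structure. The resulting quasi-order is $\bigvee$-definable on a definable set of $T^{eq}$, so both statements follow from Theorem \ref{T2}.

(ii) Strongly dependent theories are NIP, so for unstable $T$ both statements follow from (i). Suppose that $T$ is stable. An $\aleph_0$-categorical theory has no minimal model. It therefore suffices to show that if $T$ is not $\aleph_0$-categorical, then it has infinitely many countable models. This is the usual weight argument for Lachlan's theorem \cite{L}, which we recall.

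We may assume that $T$ is small. Let $r\in S(\emptyset)$ be non-isolated, let $\bar a$ be an independent $n$-tuple of realizations of $r$, and let $M_n$ be prime over $\bar a$. By the Open Mapping Theorem, no nonforking extension of $r$ is isolated. So every realization of $r$ in $M_n$ forks with $\bar a$. By Fact \ref{F_weight}, the independent subsets of $r(M_n)$ have bounded size. Their largest size is an isomorphism invariant of $M_n$, and it is finite and at least $n$. Hence infinitely many of the $M_n$ are pairwise non-isomorphic.
\end{proof}

\end{document}
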